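\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{{\bf 1}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\PV}{\mathop{\rm PV}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Area bounds and non-uniqueness]{Area Bounds and Non-Uniqueness for the Nonlocal Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlocal mean curvature flow of order $\alpha\in(0,1)$ in $\R^{n+1}$ through singularities.
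We prove that the time averaged area ratio of a level set solution is an exponentially integrable function of the level.
As a consequence, almost every level set has, at every point of space-time, area ratios whose average over the scales is bounded by a constant depending only on $n$ and $\alpha$. No monotonicity formula is needed.
We also show that smooth periodic data do not determine the flow: an explicit planar set bounded by three disjoint real-analytic periodic graphs has two evolutions, which converge exponentially fast to different half-planes.
The main tools are a Harnack inequality for the distance between weak solutions and a reflection argument.
\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{Sec:1}

Let $n\geq1$, $N:=n+1$, and $\alpha\in(0,1)$. The nonlocal mean curvature of order $\alpha$ of a set $E\subset\R^N$ at a boundary point $x$ is
\begin{equation}\label{H}
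H(x,E):=\PV\int_{\R^N}(\one_{E^c}-\one_E)(y)\,K(x-y)\,dy,\qquad K(z):=|z|^{-N-\alpha}.
\end{equation}
We are concerned with families of sets $E(t)$ whose boundaries move with the outer normal velocity
\begin{equation}\label{flow}
V(t)=-H(\cdot,E(t)),\qquad t>0.
\end{equation}
This motion goes back to \cite{CS10,Im09}. It is the gradient flow of the fractional perimeter, and it is invariant under the scaling $(t,x)\mapsto(\lambda^{1+\alpha}t,\lambda x)$.

Classical solutions exist for a short time if the initial set is bounded and regular \cite{JL20} or is a regular subgraph \cite{AFW22}.
For periodic graphs, Matioc and Walker \cite{MW22} proved well-posedness in all subcritical little H\"older spaces, together with exponential convergence to a hyperplane for nearly flat data. Lipschitz graphs are treated in \cite{CN21,CHN24}.
Outside the class of graphs singularities do occur, even for curves \cite{CSV18}, and the evolution is continued by the level set method \cite{Im09,CMP15}.
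Cameron \cite{Ca19} showed that a set at finite distance from a Lipschitz subgraph eventually becomes such a subgraph.
Much less is known about the period during which singularities are present. Two basic questions arise.

The first question is how much interface can accumulate near a singular point.
For the classical flow, Huisken's monotonicity formula \cite{Hu90} bounds the area ratios at all scales, and blow-up analysis starts from this bound.
No such formula is known for \eqref{flow}, see the introduction of \cite{CN21}, and the fractional perimeter does not control the area.
Detailed information on singularities is available only in special situations, for instance near shrinking spheres \cite{CN26}.

The second question is whether a smooth initial set determines its evolution.
In the classical case this is true for closed curves \cite{Gr87} and false for closed surfaces \cite{IW24}.
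For \eqref{flow}, fattening of the level set solution has been established for initial curves that are already singular, such as a cross \cite{CDNV19}. We are not aware of a proof for smooth initial data.

In this paper we answer the first question for almost every level set, in all dimensions and for all $\alpha\in(0,1)$, by a bound which does not depend on the initial data.
We answer the second question in the negative for periodic curves.

\subsection{Main Results}

Given a bounded Lipschitz function $U_0:\R^N\to\R$, let $U$ be the viscosity solution to
\begin{equation}\label{LS}
\p_tU+|\nabla U|\,H\big(x,\{U(t,\cdot)\geq U(t,x)\}\big)=0,\quad t>0,\qquad U(0)=U_0,
\end{equation}
see Section~\ref{Sec:2.1}. For each level $\gamma\in\R$, the open sets
\[
E^\gamma(t):=\{x\in\R^N\,:\,U(t,x)>\gamma\}
\]
form a weak solution to \eqref{flow}. We write $P(E;B)$ for the classical perimeter of $E$ in an open set $B$, and
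\[
\Theta(E,x,R):=R^{-n}P(E;B_R(x))
\]
for the area ratio. Throughout the paper, $c$ and $C$ denote positive constants that depend only on $n$ and $\alpha$.
Our first result is the following a priori estimate.

\begin{thm}\label{MT1}
Let $U_0$ be bounded and Lipschitz continuous with constant $\Lambda>0$, let $x_0\in\R^N$, and let $R:[0,T]\to(0,\infty)$ be smooth with $|R'|\leq 2R^{-\alpha}$. Set
\[
S:=\int_0^T\frac{dt}{R(t)^{1+\alpha}}\qquad\text{and}\qquad
F(\gamma):=\int_0^T\Theta\big(E^\gamma(t),x_0,R(t)\big)\,\frac{dt}{R(t)^{1+\alpha}}.
\]
Then
\begin{equation}\label{main}
\int_\R\big(e^{cF(\gamma)}-1\big)\,d\gamma\leq \Lambda R(0)\,e^{CS}.
\end{equation}
\end{thm}

Take for instance $R$ constant and $T=R^{1+\alpha}$. Then the levels whose time averaged area ratio exceeds $k\geq1$ form a set of measure at most $C\Lambda Re^{-ck}$.
The coarea formula only gives $C\Lambda R/k$. For the classical flow this weaker bound cannot be improved, as the stationary solutions $k^{-1}\sin(kx_1)$ show.
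The exponential gain is thus a nonlocal effect. It is strong enough to treat all points and all scales simultaneously.

\begin{thm}\label{MT2}
Let $U_0$ be bounded and Lipschitz continuous. Then almost every $\gamma\in\R$ has the following property.
For each compact set $Q\subset(0,\infty)\times\R^N$ there is $r_0>0$ such that, for all $(t_0,x_0)\in Q$ and $r\in(0,r_0)$,
\begin{equation}\label{ratio}
\int_0^{t_0}\Theta\big(E^\gamma(t),x_0,R(t)\big)\,\frac{dt}{R(t)^{1+\alpha}}\leq C\log\frac1r,
\qquad R(t):=(t_0-t+r^{1+\alpha})^{\frac1{1+\alpha}}.
\end{equation}
The same holds for the evolution of every set $\{g<1\}$, where $g$ is Lipschitz continuous, positively $1$-homogeneous, and positive outside the origin. This includes all bounded open convex sets, up to translation.
\end{thm}

The measure $R(t)^{-1-\alpha}dt$ in \eqref{ratio} has total mass $(1+\alpha)\log(1/r)+O(1)$. Hence, at every point, singular or not, the average of the area ratios over the scales is bounded by a universal constant.
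In particular, there are times $t_k\nearrow t_0$ at which the rescaled sets $(t_0-t_k)^{-1/(1+\alpha)}(E^\gamma(t_k)-x_0)$ have perimeter at most $C$ in $B_1$ and converge in $L_1(B_1)$.
If $U_0$ is a truncated signed distance function, the theorem applies to almost every parallel set of a given initial set.

We now turn to periodic data. The next result extends the exponential convergence in \cite[Theorem~1.3]{MW22}, in the sense of the Hausdorff distance, to sets that need be neither graphs nor nearly flat.
It gives a rate for the flattening described in \cite{Ca19,CN21}.

\begin{thm}\label{MT3}
Let $U_0:\R^N\to[-1,1]$ be Lipschitz continuous and $2\pi$-periodic in $x_1,\dots,x_n$, with $U_0=\mp1$ for $\pm x_N\geq h>0$.
Then, for every $\gamma\in(-1,1)$, there is $\ell_\gamma\in[-h,h]$ such that
\[
\{x_N<\ell_\gamma-Che^{-\omega t}\}\subset E^\gamma(t)\subset\{x_N<\ell_\gamma+Che^{-\omega t}\},\qquad t\geq0,
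\]
where $\omega:=c(1+h)^{-1-\alpha}$.
\end{thm}

Our last result shows that the limit need not be determined by the initial set, even if its boundary consists of three disjoint real-analytic graphs.

\begin{thm}\label{MT4}
Let $n=1$. There are $\e_0,\e_*,\tau>0$, depending only on $\alpha$, with the following property. Given $\e\in(0,\e_0]$, let
\[
f(x_1):=\e+(1-\cos x_1)^2,\qquad E_0:=\{x_2<-f(x_1)\}\cup\{0<x_2<f(x_1)\},
\]
and let $U_0$ be the signed distance to $\p E_0$, positive in $E_0$ and truncated at $\pm1$. Then
\[
U(t,x)=0\qquad\text{for all $t\geq\tau$ and $|x_2|\leq\e_*$.}
\]
Consequently, the evolutions $\{U(t)>0\}$ of $E_0$ and $\{U(t)\geq0\}$ of $\overline{E_0}$ converge exponentially fast to the half-planes below the lines $x_2=-\ell$ and $x_2=\ell$, respectively, for some $\ell\geq\e_*$.
\end{thm}

Under the classical flow the three graphs would remain smooth and disjoint for all times.

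\begin{rem}\label{R:1}
The estimate \eqref{main} has the optimal form. Let $U_0(x):=1/2-\dist(x_N,2\Z)$.
Then $E^\gamma(t)$ is a periodic array of slabs whose width solves an autonomous differential equation with smooth right-hand side, and $\gamma=0$ corresponds to an equilibrium.
For this level $F/S$ is of order $R$ when $R$ is a large constant, so there is no universal bound for all levels.
The levels $|\gamma|\leq ce^{-CT}$ stay close to the equilibrium up to time $T$. Therefore $e^{cF}$ cannot be replaced by $e^{cF^p}$ with $p>1$.
\end{rem}

We make no claim on the size of the singular set or on the self-similarity of blow-ups. Moreover, the proof of Theorem~\ref{MT4} uses a reflection that exchanges the two phases, and it does not yield a bounded example in $\R^2$.

Theorem~\ref{MT1} is a parabolic counterpart of the perimeter estimate of Cinti, Serra, and Valdinoci \cite{CSV19} for stable nonlocal minimal surfaces. The role of stability is played here by the neighbouring level sets, and there is no second variation argument.
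The key step is a Harnack inequality for the distance between two weak solutions, see Theorem~\ref{T:H}.
Its closest relative is the weak Harnack inequality of Cabr\'e and Cozzi \cite{CC19} on nonlocal minimal surfaces, whose proof takes area bounds as an input. Ours requires no information on the interfaces, and this is why it can produce area bounds.
Several ingredients have a history. Displacements of variable length go back to Caffarelli \cite{Caf87}, and distant mass is exploited in a barrier argument as in \cite{Si06}.
The gain obtained from comparing a solution to \eqref{flow} with a translate is used in \cite{Ca19,CDNV19}. That generic solutions can be studied through their separation from neighbouring ones is familiar from \cite{HS85,FRS20,CCMS24}.

In Section~\ref{Sec:2} we estimate the curvatures of two closed sets at points of closest approach.
Section~\ref{Sec:3} contains the Harnack inequality and the proofs of Theorems~\ref{MT1}--\ref{MT3}.
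Theorem~\ref{MT4} is proved in Section~\ref{Sec:4}. There the three graphs collide, and the collision leaves behind a moving version of the unstable cross of \cite{CDNV19}.
The cross acts on the gap between the two phases as a non-integrable potential, and the gap opens instantly, in the spirit of \cite{BG84}.

\section{Notation and the Curvature at Contact Points}\label{Sec:2}

In this section we fix the notion of weak solution and prove the geometric inequality on which Section~\ref{Sec:3} is based.

\subsection{The Level Set Setting}\label{Sec:2.1}

Let $A\subset\R^N$ be closed. We say that $A$ has an exterior ball at $x\in A$ if $x$ lies on the boundary of an open ball disjoint from $A$.
Let $\Pi$ be the open half-space that is tangent to this ball at $x$ and disjoint from it. Since $\alpha<1$, the function $K(\cdot-x)$ is integrable over $A\setminus\Pi$. Hence the principal value \eqref{H} exists, and
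\begin{equation}\label{H2}
H(x,A)=2\int_{\R^N}(\one_\Pi-\one_A)(z)\,K(z-x)\,dz\in(-\infty,\infty].
\end{equation}

We use the theory of Imbert \cite[Sections~3 and~4]{Im09}, with unit mobility, no forcing, and the measure $2K(z)\,dz$.
For each bounded Lipschitz function $U_0$, problem \eqref{LS} has a unique bounded continuous viscosity solution, and the comparison principle holds.
The equation is invariant under isometries, under scaling, and under the substitutions $U\mapsto-U$ and $U\mapsto\theta(U)$ with $\theta$ Lipschitz continuous and nondecreasing.
The evolution of a bounded superlevel set does not depend on the function chosen to represent it.
Comparison with translates shows that the Lipschitz constant of $U(t)$ does not increase, and comparison with radial solutions shows that $U$ is uniformly continuous on $[0,\infty)\times\R^N$.
Monotone functions of $x_N$ are stationary solutions.

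A closed set $\cA\subset[0,\infty)\times\R^N$ with time slices $A(t)$ is called a \emph{subflow} if the following holds at each $(t_0,x_0)\in\cA$ with $t_0>0$:
\begin{itemize}
\item[(S1)] The point $(t_0,x_0)$ is a limit of points of $\cA\cap\{t<t_0\}$.
\item[(S2)] Let $\varphi$ be smooth near $(t_0,x_0)$ with $\varphi(t_0,x_0)=0$ and $\nabla\varphi(t_0,x_0)\neq0$. If $\varphi\geq0$ on $\cA\cap\{t\leq t_0\}$ near this point, then
\begin{equation}\label{sub}
\p_t\varphi(t_0,x_0)+|\nabla\varphi(t_0,x_0)|\,H(x_0,A(t_0))\leq0.
\end{equation}
\end{itemize}
Closed half-spaces that do not move are subflows. The next lemma restates the definition of viscosity solutions in these terms.

\begin{lemma}\label{L:sub}
If $U$ solves \eqref{LS} and $b\in\R$, then $\{U\geq b\}$ and $\{U\leq b\}$ are subflows.
\end{lemma}
\begin{proof}
It suffices to consider $\cA:=\{U\geq b\}$. If $U<b$ on $[t_0-\rho,t_0)\times\overline{B_\rho}(x_0)$, then comparison with a shrinking ball, started shortly before $t_0$, gives $U(t_0,x_0)<b$. This proves (S1).

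The function $\one_\cA$ is the upper relaxed limit of functions $\theta_k(U)$ with $\theta_k$ increasing. It is thus a subsolution by \cite[Theorem~1]{Im09}.
If $\varphi\geq0$ on $\cA$ in a full neighbourhood of $(t_0,x_0)$, then $1+\varphi$ touches $\one_\cA$ locally from above. We obtain \eqref{sub} from \cite[Definition~2]{Im09} by letting the radius of the ball in that definition tend to zero.
In the general case we minimize
\[
\varphi+|x-x_0|^2+(t-t_0)^2+\frac{\sigma}{t_0-t}
\]
over the part of $\cA\cap\{t<t_0\}$ near $(t_0,x_0)$. By (S1), the minimum points converge to $(t_0,x_0)$ as $\sigma\searrow0$, and the first case applies at these points.
The exterior balls have a uniform radius, and $\cA$ is closed. Hence \eqref{sub} follows from \eqref{H2} and Fatou's lemma.
\end{proof}

\subsection{The Contact Inequality}

We set
\[
\eta(z):=(1+|z|^2)^{-\frac{N+\alpha}2},\qquad z\in\R^N.
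\]
The goal of this subsection is the following proposition. It assumes no regularity of the sets involved.

\begin{prop}\label{P:contact}
There are $\mu_0\in(0,(N+\alpha)^{-1})$ and $c_1,C_1>0$, depending only on $n$ and $\alpha$, with the following property.
Let $R>0$, $0<\mu\leq\mu_0R$, and $d:=\mu\,\eta(\cdot/R)$. Let $A_1,A_2\subset\R^N$ be closed sets with
\begin{equation}\label{sep}
|z-w|\geq d(z)\qquad\text{for all $z\in A_1$ and $w\in A_2$,}
\end{equation}
and assume that equality holds for $x\in A_1$ and $y\in A_2$. Set $r:=|x-y|$, $e:=(y-x)/r$, and $G:=(A_1\cup A_2)^c$.
If $H(x,A_1)$ and $H(y,A_2)$ are finite, then
\begin{equation}\label{contact}
\frac{|e+\nabla d(x)|\,H(x,A_1)+H(y,A_2)}{r}\geq c_1\frac{|G\cap B_R|}{\mu R^{N+\alpha}}-\frac{C_1}{R^{1+\alpha}}.
\end{equation}
\end{prop}

Both curvatures are defined. Indeed, $B_r(x)$ is an exterior ball for $A_2$ at $y$. Moreover, the function $z\mapsto|z-y|-d(z)$ is nonnegative on $A_1$, vanishes at $x$, and has there the gradient $-(e+\nabla d(x))\neq0$.

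The proof is postponed to the end of the section. We shall move $A_1$ in the direction $e$ until it touches $A_2$ at $y$.
As $d$ is not constant, this changes the curvature by an amount proportional to the deviation of $A_1$ from a half-space, for which there is no a priori bound.
The next lemma controls this deviation by a sublinear power of the gap that remains between the two sets.

\begin{lemma}\label{L:ray}
Let $r,\ell>0$, let $e$ be a unit vector, and let $F_1,F_2$ be closed sets which contain the origin and satisfy
\begin{equation}\label{rayhyp}
w_2-w_1\notin B_r(-re)\qquad\text{for all $w_1\in F_1\cap B_\ell$ and $w_2\in F_2$.}
\end{equation}
Set $\Pi:=\{w\cdot e<0\}$ and $\Gamma:=\int_{(F_1\cup F_2)^c}K\,dw$. Then
\begin{equation}\label{ray}
\int_{F_1\triangle\Pi}K\,dw\leq\Gamma+C\Big(\frac\Gamma r\Big)^{\frac{\alpha}{1+\alpha}}+C\ell^{-\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
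The set $F_1\triangle\Pi$ is contained in the union of $(F_1\cup F_2)^c$, $F_1\setminus\Pi$, and $F_2\cap\Pi$. We estimate the last two sets along rays.
Let $\omega$ be a unit vector with $\theta:=|\omega\cdot e|>0$. Put $i:=1$ if $\omega\cdot e>0$ and $i:=2$ otherwise, and define
\[
\rho_\omega:=\inf\{\rho>0\,:\,\rho\omega\in F_i\},\qquad
\Gamma_\omega:=\int_0^\infty\one_{(F_1\cup F_2)^c}(\rho\omega)\,\rho^{-1-\alpha}\,d\rho .
\]
By \eqref{rayhyp}, if $0\leq\rho'<\rho<\ell$, $\rho\omega\in F_i$, and $\rho'\omega\in F_{3-i}$, then $\rho-\rho'\geq2r\theta$.

Assume that $\rho_\omega<\ell$. Choosing $\rho'=0$ we find that $\rho_\omega\geq2r\theta$, and $\rho_\omega\omega\in F_i$ since $F_i$ is closed.
The points $\rho\omega$ with $\rho_\omega-2r\theta<\rho<\rho_\omega$ then belong neither to $F_i$ nor to $F_{3-i}$. Hence $\Gamma_\omega\geq2r\theta\rho_\omega^{-1-\alpha}$. In all cases we obtain
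\[
\alpha\int_0^\infty\one_{F_i}(\rho\omega)\rho^{-1-\alpha}\,d\rho\leq\rho_\omega^{-\alpha}\leq\Big(\frac{\Gamma_\omega}{2r\theta}\Big)^{\frac\alpha{1+\alpha}}+\ell^{-\alpha}.
\]
We integrate over the unit sphere and use H\"older's inequality with the exponents $(1+\alpha)/\alpha$ and $1+\alpha$. Since $\int\Gamma_\omega\,d\omega=\Gamma$ and $\int|\omega\cdot e|^{-\alpha}d\omega<\infty$, this gives \eqref{ray}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:contact}]
By scaling we may assume that $R=1$. Set $\ell:=(1+|x|^2)^{1/2}$ and $\e:=r/\ell$, so that $r=\mu\ell^{-N-\alpha}$ and $\e\leq\mu_0$. The constant $\mu_0$ will be decreased finitely many times.

\smallskip\noindent\emph{Step 1: The deformation.}
On $B_{\ell/2}(x)$ we have $d\geq cr$ and $|D^kd|\leq Cr\ell^{-k}$ for $k\leq2$.
Choose $\zeta\in{\rm C}_c^\infty(B_{\ell/2}(x),[0,1])$ with $\zeta=1$ on $B_{\ell/4}(x)$ and $|D^k\zeta|\leq C\ell^{-k}$, and define
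\[
X:=\zeta d,\qquad \Phi(z):=z+X(z)e,\qquad \widetilde A:=\Phi(A_1).
\]
Then $|D^kX|\leq Cr\ell^{-k}$ on $\R^N$ for $k\leq2$. Thus $\Phi$ is a diffeomorphism with $|D\Phi-I|\leq C\e\leq1/2$, and $\Phi(x)=y$.

The set $\widetilde A\cap A_2$ has measure zero. Indeed, if $w=\Phi(z)\in A_2$ with $z\in A_1$, then $w\in\p B_{d(z)}(z)$ by \eqref{sep}. This ball is disjoint from $A_2$, so $w$ is not a density point of $A_2$.

If $w=\Phi(z)\in\widetilde A\cap B_{\ell/8}(y)$, then $|z-x|<\ell/4$ and $w=z+d(z)e$. Therefore $A_2$ does not meet
\[
B_{d(z)}(z)=w+B_{d(z)}(-d(z)e)\supset w+B_{cr}(-cre).
\]
Hence $\widetilde A-y$ and $A_2-y$ satisfy \eqref{rayhyp} with $cr$ and $\ell/8$ in place of $r$ and $\ell$. In particular, $\widetilde A$ has an exterior ball at $y$, with tangent half-space $\Pi_y:=\{(w-y)\cdot e<0\}$. Setting
\[
\widetilde G:=(\widetilde A\cup A_2)^c,\qquad \Gamma:=\int_{\widetilde G}K(w-y)\,dw,\qquad D:=\int_{\widetilde A\triangle\Pi_y}K(w-y)\,dw,
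\]
we infer from \eqref{H} and Lemma~\ref{L:ray} that
\begin{equation}\label{s1}
H(y,\widetilde A)+H(y,A_2)=2\Gamma,\qquad D\leq\Gamma+C(\Gamma/r)^{\frac\alpha{1+\alpha}}+C\ell^{-\alpha}.
\end{equation}

\smallskip\noindent\emph{Step 2: The change of curvature.}
Let $p:=e+\nabla d(x)$. The tangent half-space of $A_1$ at $x$ is $\Pi_x:=\{(z-x)\cdot p<0\}$, while
\[
\Pi':=\Phi^{-1}(\Pi_y)=\{(z-x)\cdot e+X(z)-X(x)<0\}.
\]
By Taylor's formula, $|(z-x)\cdot p|\leq C\e|z-x|\min\{1,|z-x|/\ell\}$ on $\Pi_x\triangle\Pi'$. Consequently,
\[
\int_{\Pi_x\triangle\Pi'}K(z-x)\,dz\leq C\e\int_0^\infty\min\{1,\rho/\ell\}\rho^{-1-\alpha}\,d\rho\leq C\e\ell^{-\alpha}.
\]
The kernel $\widetilde K(z):=K(\Phi(z)-y)\det D\Phi(z)$ satisfies $|\widetilde K-K(\cdot-x)|\leq C\e\widetilde K$. A change of variables gives
\[
H(y,\widetilde A)=2\int_{\R^N}(\one_{\Pi'}-\one_{A_1})\widetilde K\,dz,\qquad D=\int_{A_1\triangle\Pi'}\widetilde K\,dz.
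\]
As $H(x,A_1)$ is finite, so is $D$, and then also $\Gamma$ by \eqref{s1}. Comparing with \eqref{H2} we get
\[
|H(x,A_1)-H(y,\widetilde A)|\leq C\e(D+\ell^{-\alpha}).
\]
Moreover, $|H(y,\widetilde A)|\leq2D$ and $||p|-1|\leq C\e$. Together with \eqref{s1} this yields
\[
|p|H(x,A_1)+H(y,A_2)\geq2\Gamma-C\e\Gamma-C\frac r\ell\Big(\frac\Gamma r\Big)^{\frac\alpha{1+\alpha}}-Cr\ell^{-1-\alpha}.
\]
If $\mu_0$ is small, Young's inequality leads to
\begin{equation}\label{s2}
|p|H(x,A_1)+H(y,A_2)\geq\Gamma-Cr\ell^{-1-\alpha}.
\end{equation}

\smallskip\noindent\emph{Step 3: The contribution of the gap.}
Fix $\chi\in{\rm C}_c^\infty(B_2,[0,1])$ with $\chi=1$ on $B_1$. Since $\widetilde A\cap A_2$ has measure zero and $|X|+|\nabla X|\leq Cr$, we have
\[
\int_{\widetilde G}\chi\,dw=\int_G\chi\,dw+\int_{A_1}\big(\chi-(\chi\circ\Phi)\det D\Phi\big)\,dz\geq|G\cap B_1|-Cr.
\]
For $w\in B_2$ we have $|w-y|\leq4\ell$. Hence
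\[
\Gamma\geq c\,\ell^{-N-\alpha}\big(|G\cap B_1|-Cr\big)\geq c\,\frac r\mu\,|G\cap B_1|-Cr,
\]
and \eqref{contact} follows from \eqref{s2}.
\end{proof}

\section{The Harnack Inequality and the Area Bounds}\label{Sec:3}

Throughout this section $R:[0,T]\to(0,\infty)$ is smooth with $|R'|\leq2R^{-\alpha}$, and
\[
S(t):=\int_0^tR(s)^{-1-\alpha}\,ds.
\]
With the constants from Proposition~\ref{P:contact} we define
\[
c_0:=\min\{c_1,\mu_0/|B_1|\},\qquad C_0:=C_1+2(N+\alpha)+3 .
\]
The main goal is to show that the volume of the gap between two subflows bounds their later distance from below.

\begin{thm}\label{T:H}
Let $\cA_1,\cA_2$ be subflows which have positive distance as subsets of $[0,T]\times\R^N$, and let $G(t):=(A_1(t)\cup A_2(t))^c$.
Assume that
\[
0<m_0\leq\min\{\mu_0R(0),\,\dist(A_1(0),A_2(0))\},
\]
and set
\begin{equation}\label{m}
m(t):=e^{-C_0S(t)}\Big(m_0+c_0\int_0^te^{C_0S(s)}\frac{|G(s)\cap B_{R(s)}|}{R(s)^{N+\alpha}}\,ds\Big).
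\end{equation}
Then
\begin{equation}\label{harnack}
|x-y|\geq m(t)\,\eta\big(x/R(t)\big)\qquad\text{for all $t\in[0,T)$, $x\in A_1(t)$, and $y\in A_2(t)$.}
\end{equation}
\end{thm}

\begin{proof}
The function $t\mapsto|G(t)\cap B_{R(t)}|$ is bounded and lower semicontinuous. It is therefore the pointwise limit of smooth functions $g$ with $0\leq g(t)\leq|G(t)\cap B_{R(t)}|$.
It suffices to fix such a function and to prove \eqref{harnack} for the solution to
\[
m'=c_0gR^{-N-\alpha}-C_0mR^{-1-\alpha},\qquad m(0)=m_0.
\]
We have $(m/R)'\leq R^{-1-\alpha}\big(\mu_0-(C_0-2)m/R\big)$, hence $0<m\leq\mu_0R$ on $[0,T]$. The function $\delta(t,x):=m(t)\eta(x/R(t))$ satisfies
\begin{equation}\label{dt}
\p_t\log\delta\leq\frac{m'}m+\frac{2(N+\alpha)}{R^{1+\alpha}}\leq\frac{c_0g}{mR^{N+\alpha}}-\frac{C_1}{R^{1+\alpha}} .
\end{equation}

Assume that \eqref{harnack} fails for some $t_*,x_*,y_*$. Choose $d_0>0$ such that $|x-y|\geq d_0$ whenever $(t,x)\in\cA_1$, $(s,y)\in\cA_2$, $t,s<T$, and $|t-s|\leq d_0$. On the set of these quadruples we consider, for $j\in\N$,
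\[
\Psi_j(t,x,s,y):=\log\frac{|x-y|}{\delta(t,x)}+j(t-s)^2+\frac\sigma{T-t}+\frac\sigma{T-s}.
\]
Here $\sigma>0$ is so small that $\Psi_j(t_*,x_*,t_*,y_*)=:-\beta<0$.
On $\{\Psi_j\leq-\beta\}$ we have $d_0\leq|x-y|\leq\delta(t,x)$. Since $\delta$ is bounded and decays as $|x|\to\infty$, the points $x,y$ remain in a bounded set there, and the logarithm is bounded from below.
Hence $j(t-s)^2$ is bounded and $t,s$ stay away from $T$, uniformly in $j$.
It follows that $\Psi_j$ attains its minimum at a point $(t_j,x_j,s_j,y_j)$, and that along a subsequence
\[
t_j,s_j\to\bar t<T,\qquad x_j\to\bar x\in A_1(\bar t),\qquad y_j\to\bar y\in A_2(\bar t).
\]
Since $|\bar x-\bar y|\leq e^{-\beta}\delta(\bar t,\bar x)$ and $\delta(0,\cdot)\leq m_0$, we have $\bar t>0$. Thus $t_j,s_j>0$ and $|t_j-s_j|<d_0$ for large $j$.

Put $r_j:=|x_j-y_j|$, $e_j:=(y_j-x_j)/r_j$, $\kappa_j:=r_j/\delta(t_j,x_j)<1$, and $d_j:=\kappa_j\delta(t_j,\cdot)$.
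By minimality, the sets $A_1(t_j)$ and $A_2(s_j)$ satisfy \eqref{sep} with $d=d_j$, and equality holds at $(x_j,y_j)$.
We use $\Psi_j-\min\Psi_j$ in \eqref{sub}, first as a function of $(t,x)$ for $\cA_1$ and then as a function of $(s,y)$ for $\cA_2$. Its spatial gradients are $-(e_j+\nabla d_j(x_j))/r_j$ and $e_j/r_j$, respectively.
Both curvatures are therefore finite, and the sum of the two inequalities gives
\[
\p_t\log\delta(t_j,x_j)\geq\frac{2\sigma}{T^2}+\frac{|e_j+\nabla d_j(x_j)|H(x_j,A_1(t_j))+H(y_j,A_2(s_j))}{r_j}.
\]
We apply Proposition~\ref{P:contact} with $\mu=\kappa_jm(t_j)$ and $G_j:=(A_1(t_j)\cup A_2(s_j))^c$. In view of \eqref{dt}, $\kappa_j<1$, and $c_0\leq c_1$, we obtain
\[
\frac{c_0\big(g(t_j)-|G_j\cap B_{R(t_j)}|\big)}{m(t_j)R(t_j)^{N+\alpha}}\geq\frac{2\sigma}{T^2}.
\]
However, the subflows are closed, so Fatou's lemma gives
\[
\liminf_{j\to\infty}|G_j\cap B_{R(t_j)}|\geq|G(\bar t)\cap B_{R(\bar t)}|\geq g(\bar t).
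\]
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{MT1}}

A large perimeter makes the gap between two neighbouring level sets large compared with their distance. By Theorem~\ref{T:H} the distance then grows exponentially. Since the gaps belonging to different levels are disjoint, this can happen only for few levels.

\begin{proof}[Proof of Theorem~\ref{MT1}]
We may assume that $x_0=0$. In what follows $h$ runs through the sequence $1/k$, $k\geq1$. Define
\[
\pi_h(t,\gamma):=\big|\{x\in B_{R(t)}\,:\,|U(t,x)-\gamma|<h\}\big|,\qquad p(t,\gamma):=\liminf_{h\to0}\frac{\pi_h(t,\gamma)}{2h},
\]
and
\[
f(t,\gamma):=\frac1\Lambda+c_0\int_0^te^{C_0S(s)}\frac{p(s,\gamma)}{R(s)^{N+\alpha}}\,ds.
\]
Fubini's theorem and Fatou's lemma give $\int_\R p(t,\gamma)\,d\gamma\leq|B_{R(t)}|$. Moreover, $R^{-\alpha}=RS'$ and $R(t)\leq R(0)e^{2S(t)}$. Since $c_0|B_1|\leq1$, it follows that
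\begin{equation}\label{mass}
\int_\R\Big(f(T,\gamma)-\frac1\Lambda\Big)d\gamma\leq\int_0^Te^{C_0S}R^{-\alpha}\,dt\leq R(0)e^{(C_0+2)S(T)}.
\end{equation}

Fix a level $\gamma$ with $f(T,\gamma)<\infty$. By \eqref{mass}, almost every level has this property.
The subflows $\cA_1:=\{U\geq\gamma+h\}$ and $\cA_2:=\{U\leq\gamma-h\}$ have positive distance, since $U$ is uniformly continuous.
For small $h$, Theorem~\ref{T:H} applies with $m_0=2h/\Lambda$. We denote the function \eqref{m} by $m_h$. As $|G(t)\cap B_{R(t)}|=\pi_h(t,\gamma)$, Fatou's lemma yields
\begin{equation}\label{mh}
\liminf_{h\to0}\frac{m_h(t)}{2h}\geq e^{-C_0S(t)}f(t,\gamma).
\end{equation}

Let $t<T$ be such that $p(t,\gamma)<\infty$. Then $\{U(t)=\gamma\}\cap B_{R(t)}$ has measure zero. Set
\[
d_h:=2^{-\frac{N+\alpha}2}m_h(t),\qquad v_h:=\min\{1,\dist(\cdot,A_2(t))/d_h\},
\]
with $v_h:=1$ if $A_2(t)$ is empty. We have $v_h=0$ on $A_2(t)$, and $v_h=1$ on $A_1(t)\cap B_{R(t)}$ by \eqref{harnack}. Consequently, $v_h\to\one_{E^\gamma(t)}$ in $L_1(B_{R(t)})$ and
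\[
\int_{B_{R(t)}}|\nabla v_h|\,dx\leq\frac{\pi_h(t,\gamma)}{d_h}.
\]
We pass to the limit along a subsequence which realizes $p(t,\gamma)$. The lower semicontinuity of the total variation and \eqref{mh} give
\[
P(E^\gamma(t);B_{R(t)})\leq2^{\frac{N+\alpha}2}e^{C_0S(t)}\frac{p(t,\gamma)}{f(t,\gamma)}.
\]
The function $f(\cdot,\gamma)$ is absolutely continuous, and $N+\alpha=n+1+\alpha$. The last estimate therefore means that
\[
\p_t\log f(t,\gamma)\geq c\,\frac{\Theta(E^\gamma(t),0,R(t))}{R(t)^{1+\alpha}}\qquad\text{for almost all $t\in(0,T)$.}
\]
Thus $e^{cF(\gamma)}\leq\Lambda f(T,\gamma)$, and \eqref{main} follows from \eqref{mass}.
\end{proof}

\subsection{Proof of Theorem~\ref{MT2}}

We apply \eqref{main} on a grid at each dyadic scale.

\begin{proof}[Proof of Theorem~\ref{MT2}]
It suffices to treat $Q=[1/k,k]\times\overline{B_k}$ for a fixed integer $k\geq1$. Constants denoted by $C_k$ may depend also on $k$ and $\Lambda$.
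For $j\geq1$ let $r_j:=2^{-j}$. We choose at most $C_k2^{j(N+2)}$ points $(t_i,x_i)\in Q$ such that each $(t_0,x_0)\in Q$ satisfies
\begin{equation}\label{grid}
t_0\leq t_i\leq t_0+r_j^{1+\alpha},\qquad|x_0-x_i|\leq r_j
\end{equation}
for some $i$. The functions
\[
R_i(t):=2(t_i-t+r_j^{1+\alpha})^{\frac1{1+\alpha}},\qquad t\in[0,t_i],
\]
satisfy $|R_i'|\leq2R_i^{-\alpha}$, since $2^\alpha\leq1+\alpha$. Let $S_i$ and $F_i$ be the quantities in Theorem~\ref{MT1} associated with $R_i$ and $x_i$.
Then $S_i\leq2j+C_k$ and $R_i(0)\leq C_k$. By \eqref{main} and Chebyshev's inequality,
\[
\big|\{\gamma\,:\,F_i(\gamma)>Lj\text{ for some $i$}\}\big|\leq\frac{C_k2^{j(N+2)}e^{Cj}}{e^{cLj}-1},\qquad L>0 .
\]
We fix $L=L(n,\alpha)$ so large that the right-hand side is summable in $j$. By the Borel--Cantelli lemma, for almost every $\gamma$ there is $j_0$ such that $F_i(\gamma)\leq Lj$ for all $j\geq j_0$ and all $i$.

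Given $(t_0,x_0)\in Q$ and $r\in(r_{j+1},r_j]$ with $j\geq j_0$, choose $i$ as in \eqref{grid}. The function $R$ in \eqref{ratio} satisfies
\[
B_{R(t)}(x_0)\subset B_{R_i(t)}(x_i)\qquad\text{and}\qquad R_i(t)\leq16R(t),\qquad t\in[0,t_0].
\]
The left-hand side of \eqref{ratio} is thus at most $16^{N+\alpha}Lj\leq C\log(1/r)$.

Finally, let $g$ be as in the statement and put $U_0:=\max\{2-g,0\}$. For $\gamma\in(0,2)$ and $\lambda:=2-\gamma$ we have $E^\gamma(0)=\lambda E^1(0)$, hence $E^\gamma(t)=\lambda E^1(\lambda^{-1-\alpha}t)$.
The left-hand side of \eqref{ratio} is scale invariant, and $\log(1/(\lambda r))\leq2\log(1/r)$ for small $r$. The estimate for one level $\gamma\in(0,2)$ therefore implies the estimate for the evolution $E^1(t)$ of $\{g<1\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{MT3}}

Here we use Theorem~\ref{T:H} with a half-space as one of the two subflows.

\begin{proof}[Proof of Theorem~\ref{MT3}]
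The solution is periodic by uniqueness. For each $t_0\geq0$, the monotone functions
\[
x\mapsto\min\{U(t_0,y)\,:\,y_N\leq x_N\}\qquad\text{and}\qquad x\mapsto\max\{U(t_0,y)\,:\,y_N\geq x_N\}
\]
are stationary solutions, and they bound $U(t)$ from below and above for $t\geq t_0$. It follows that $U(t)=\mp1$ for $\pm x_N\geq h$, and that
\[
a(t):=\min\{x_N\,:\,U(t,x)\leq\gamma\},\qquad b(t):=\sup\{x_N\,:\,U(t,x)>\gamma\}
\]
are nondecreasing and nonincreasing, respectively, with $-h\leq a\leq b\leq h$. Let $w:=b-a$ and $R:=2h+2\pi\sqrt n$. It suffices to prove that
\begin{equation}\label{osc}
w(t_0+R^{1+\alpha})\leq(1-c)w(t_0),\qquad t_0\geq0.
\end{equation}

We may assume that $t_0=0$, and we write $a,b,w$ for the values at this time. Given $\e\in(0,1)$, consider the two pairs of subflows
\[
\big(\{U\geq\gamma+\e\},\ \{x_N\geq b\}\big)\qquad\text{and}\qquad\big(\{x_N\leq a-\e\},\ \{U\leq\gamma\}\big).
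\]
In each pair the two sets have positive distance, by the above bounds and the uniform continuity of $U$. At every time the two gaps cover the slab $\{a<x_N<b\}$. Thus one of the pairs satisfies
\[
\int_0^{R^{1+\alpha}}|G(t)\cap B_R|\,dt\geq cwR^{N+\alpha}.
\]
We apply Theorem~\ref{T:H} to this pair, with the constant radius $R$ and $T=2R^{1+\alpha}$. At time $R^{1+\alpha}$, all points of the first set in $B_{2R}$ have distance at least $cw$ from the second set, where we may take $c<1$.
By periodicity we obtain at this time $\{U\geq\gamma+\e\}\subset\{x_N\leq b-cw\}$ for the first pair, and $\{U\leq\gamma\}\subset\{x_N\geq a-\e+cw\}$ for the second pair. Letting $\e\to0$ proves \eqref{osc}.
\end{proof}

\section{Non-Uniqueness}\label{Sec:4}

This section is devoted to the proof of Theorem~\ref{MT4}. We let $n=1$, write $y^*:=(y_1,-y_2)$ and $\R^2_+:=\{y_2>0\}$, and denote by $U$ the solution in that theorem. The constants $\e_0$ and $\tau$ are fixed in Lemma~\ref{L:balls}.
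By uniqueness, $U$ is $2\pi$-periodic in $x_1$ and $U(t,x^*)=-U(t,x)$. For $\gamma>0$, the subflows $\{U\geq\gamma\}$ and $\{U\leq-\gamma\}$ are thus disjoint mirror images of each other. We set
\[
d_\gamma(t):=\dist\big(\{U(t)\geq\gamma\},\{x_2=0\}\big),
\]
and note that $d_\gamma(t)\geq\gamma$, since $U(t)$ is $1$-Lipschitz and vanishes on the axis. The essential point is that the smaller $d_\gamma$ is, the faster it grows.

\begin{prop}\label{P:growth}
The function $d_\gamma$ is nondecreasing. Moreover, there are $\delta_0,C_2>0$, depending only on $\alpha$, with the following property. Let $\delta\in(0,\delta_0]$ and $T(\delta):=C_2\delta^{\alpha/64}\log(1/\delta)$.
If $[t_0,t_0+T(\delta)]\subset[\tau/2,\tau]$ and $d_\gamma(t_0)\geq\delta$, then
\[
d_\gamma(t_0+T(\delta))\geq\sqrt\delta .
\]
\end{prop}

The proof requires three lemmas and is given at the end of the section.

\subsection{Reflection and Barriers}

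Let $A$ be a closed set which is disjoint from its mirror image and has an exterior ball at $x\in\R^2_+$. Pairing $y$ with $y^*$ in \eqref{H} gives
\begin{equation}\label{refl}
H(x,A)=\PV\int_{\R^2_+}(\one_{A^c}-\one_A)(y)\,K_x(y)\,dy+2\int_{\{y\in\R^2_+\,:\,y,\,y^*\notin A\}}K(x-y^*)\,dy,
\end{equation}
where $K_x(y):=K(x-y)-K(x-y^*)>0$. We first show that each of the two phases reaches the axis from above during a whole time interval.

\begin{lemma}\label{L:balls}
There are $\tau,\e_0\in(0,1/4)$, depending only on $\alpha$, such that for $\e\in(0,\e_0]$ and $t\in[\tau/2,\tau]$ we have
\[
U(t)\leq0\ \text{ on }B_{1/2}\big((0,\tfrac12)\big)\qquad\text{and}\qquad U(t)\geq0\ \text{ on }B_{1/2}\big((\pi,\tfrac12)\big).
\]
\end{lemma}
\begin{proof}
Let $B\subset\R^2_+$ be an open disc of radius $R\in[1/2,1]$. Let $A$ be as in \eqref{refl}, disjoint from $B$, and let $x\in A\cap\p B$. Then
\[
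H(x,A)\geq\PV\int_{\R^2_+}(2\cdot\one_B-1)K_x\,dy=-H(x,B)+2\int_{\R^2_+\setminus B}K(x-y^*)\,dy .
\]
We have $H(x,B)\leq C_3$ with $C_3=C_3(\alpha)$. If $x_2\leq1/10$, then $B$ lies above its tangent line at $x$, whose slope is at most $3/4$ in modulus.
Hence $B$ does not meet the rectangle $\{|y_1-x_1|<x_2/2,\ 0<y_2<x_2/2\}$, and the last integral is at least $cx_2^{-\alpha}$. We can therefore fix $\e_1\in(0,1/20]$ such that
\begin{equation}\label{attr}
H(x,A)\geq-C_3,\qquad\text{and}\qquad H(x,A)>1\quad\text{if $x_2\leq2\e_1$.}
\end{equation}

Put $k:=(C_3+2)/\e_1$, $\tau:=1/(2k)$, and $\e_0:=\tau/4\leq\e_1$. Let $h:[0,\tau]\to(0,\e_0]$ be smooth with $h(0)=\e_0$ and $|h'|\leq1$.
Let $B(t)$ be the disc of radius $R(t):=1-kt$ centered at $z(t):=(0,h(t)+R(t))$.
On $\overline{B(0)}$ we have $x_2\geq\e_0+x_1^2/2\geq f(x_1)$, hence $U_0\leq0$.

We claim that the subflow $\{U\geq\gamma\}$ does not meet $\overline{B(t)}$ for $t\in[0,\tau]$ and $\gamma>0$. Otherwise there is a first time $t>0$ at which it does.
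By (S1), its slice $A$ at this time is disjoint from $B(t)$ and contains a point $x=z(t)+R(t)\omega$ with $|\omega|=1$. The test function $\varphi(t,x):=|x-z(t)|-R(t)$ satisfies at this point
\[
\p_t\varphi=-\omega_2h'+k(1+\omega_2)\geq-1+k(1+\omega_2).
\]
If $1+\omega_2\geq\e_1$, then $\p_t\varphi>C_3$. If $1+\omega_2<\e_1$, then $x_2\leq2\e_1$. In both cases \eqref{attr} gives $\p_t\varphi+H(x,A)>0$, which contradicts \eqref{sub}.

Thus $U(t)\leq0$ on $B(t)$. As $h$ can be chosen arbitrarily small on $[\tau/2,\tau]$, the first assertion follows.
On $[\pi-1,\pi+1]$ we have $f\geq(1+\cos1)^2>2+\e_0$, so $U_0\geq0$ on the closed unit disc centered at $(\pi,1+\e_0)$. The second assertion follows by the same argument applied to $-U$.
\end{proof}

We next consider barriers of the form $\{|x_2|\leq\psi(t,x_1)\}$. Primes denote derivatives with respect to $x_1$, the symbol $\|\cdot\|_k$ stands for the norm of ${\rm C}^k(\R/2\pi\Z)$, and
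\[
\cL\psi(x_1):=\int_\R\frac{\psi(x_1+s)+\psi(x_1-s)-2\psi(x_1)}{|s|^{2+\alpha}}\,ds .
\]

\begin{lemma}\label{L:strip}
Let $\psi>0$ be smooth on $[t_0,t_1]\times\R$ and $2\pi$-periodic in $x_1$, with $\psi(t_0,\cdot)<d_\gamma(t_0)$. Assume that $\{U(t)\geq\gamma\}$ meets $\{|x_2|\leq\psi(t,x_1)\}$ for some $t\leq t_1$.
Then, at the first such time, there is a point $x=(x_1,\psi(t,x_1))$ at which
\begin{equation}\label{strip}
\p_t\psi\geq\cL\psi-C\|\psi'\|_0^2\|\psi\|_2+2\int_{Z\setminus A}K_x\,dy.
\end{equation}
Here $Z:=\{y_2\geq\psi(t,y_1)\}$, and $A$ is one of the sets $\{U(t)\geq\gamma\}$ and $\{U(t)\leq-\gamma\}$.
\end{lemma}
\begin{proof}
A first time of contact exists by periodicity. By (S1) and symmetry, both sets avoid $\{|y_2|<\psi\}$ at this time, and one of them, which we call $A$, contains a point $x$ of the graph of $\psi$.
Using $\varphi:=x_2-\psi$ in \eqref{sub} we obtain
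\[
\p_t\psi\geq(1+\psi'^2)^{1/2}H(x,A).
\]
Formula \eqref{refl}, applied to $A$ and to $Z$, shows that
\[
H(x,A)\geq H(x,Z)+2\int_{Z\setminus A}K_x\,dy .
\]
Integrating first with respect to $y_2$ in \eqref{H}, as in \cite[Section~2.1]{CN21}, we find
\[
H(x,Z)=\int_\R a(s)\,\frac{\psi(x_1+s)+\psi(x_1-s)-2\psi(x_1)}{|s|^{2+\alpha}}\,ds,
\]
where $a(s)$ is an average of $\xi\mapsto(1+\xi^2)^{-(2+\alpha)/2}$ over a subinterval of $[-\|\psi'\|_0,\|\psi'\|_0]$. Hence $|(1+\psi'^2)^{1/2}a(s)-1|\leq C\|\psi'\|_0^2$, and \eqref{strip} follows.
\end{proof}

\subsection{A Linear Problem with a Moving Potential}

The last term in \eqref{strip} will act as a potential of height $\rho^{-1-\alpha}$ and width $\rho$, whose position we cannot control. The following lemma is insensitive to this position.

\begin{lemma}\label{L:lin}
Let $I=[t_0,t_0+T]$ with $T\leq1$. Let $q$ be smooth on $I\times\R$ and $2\pi$-periodic in $x_1$, with
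\[
0\leq q\leq\rho^{-2},\qquad|q'|+|q''|\leq\rho^{-4},\qquad\int_{-\pi}^\pi q\,dx_1\geq c\rho^{-\alpha}.
\]
If $\rho>0$ is sufficiently small, depending only on $\alpha$, then the periodic solution to $\p_tv=\cL v+qv$, $v(t_0)=1$, satisfies
\[
\|v(t)\|_2\leq\rho^{-16}\min v(t)\qquad\text{and}\qquad\max v(t)\geq\exp\big(c\rho^{-\alpha}(t-t_0)\big),\qquad t\in I.
\]
\end{lemma}
\begin{proof}
The operator $-\cL$ is a positive multiple of $(-\p_{x_1}^2)^{(1+\alpha)/2}$, so $v$ is smooth and positive. The symmetry of the kernel gives
\[
\int_{-\pi}^\pi\frac{\cL v}v\,dx_1=\int_{-\pi}^\pi\int_\R\frac{(v(x_1+s)-v(x_1))^2}{v(x_1+s)\,v(x_1)}\,\frac{ds\,dx_1}{|s|^{2+\alpha}}\geq0 .
\]
Hence $\frac d{dt}\int_{-\pi}^\pi\log v\,dx_1\geq c\rho^{-\alpha}$, which implies the second estimate.

The functions $(t-t_0)\rho^{-4}v\pm v'$ are supersolutions of the equation and vanish at $t_0$. By the maximum principle, $|v'|\leq\rho^{-4}v$.
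The equation for $v''$ has the source term $2q'v'+q''v$, so the same argument gives $|v''|\leq3\rho^{-8}v$.
Let $m(t):=\min v(t)$ and $M(t):=\max v(t)$. The bound for $v'$ implies $\int_{-\pi}^\pi v\,dx_1\geq\rho^4M$. At a minimum point we thus have
\[
\cL v\geq c\int_{-\pi}^\pi(v-m)\,dx_1\geq c\rho^4M-Cm,
\]
while $\cL v\leq0$ at a maximum point. Consequently, for almost all $t$,
\[
\frac d{dt}\frac mM\geq c\rho^4-(C+\rho^{-2})\frac mM .
\]
Since $m/M=1$ at $t_0$, we get $m/M\geq\rho^7$ for small $\rho$, and the first estimate follows.
\end{proof}

\subsection{Proof of Theorem~\ref{MT4}}

We can now complete the argument.

\begin{proof}[Proof of Proposition~\ref{P:growth}]
If $\psi$ does not depend on $x_1$, then \eqref{strip} gives $\p_t\psi\geq0$. Barriers of this kind with $\p_t\psi<0$ are therefore never touched, and $d_\gamma$ is nondecreasing.

Let $\rho:=\delta^{1/64}$ and $I:=[t_0,t_0+T(\delta)]$. For $\xi\in\R$ we set $Q_\xi:=(\xi-\rho,\xi+\rho)\times(\rho,2\rho)$. Given $t\in I$, the continuous function
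\[
\xi\mapsto|Q_\xi\cap\{U(t)\geq0\}|-|Q_\xi\cap\{U(t)\leq0\}|
\]
is nonpositive at $0$ and nonnegative at $\pi$, by Lemma~\ref{L:balls}. At a zero $\xi$ of this function both measures are at least $|Q_\xi|/2=\rho^2$.
As $U$ is uniformly continuous, we can cover $I$ by finitely many open intervals $I_i$ and find points $\xi_i$ such that
\begin{equation}\label{both}
|Q_{\xi_i}\cap\{U(t)<\gamma\}|\geq\rho^2\quad\text{and}\quad|Q_{\xi_i}\cap\{U(t)>-\gamma\}|\geq\rho^2,\qquad t\in I_i\cap I.
\end{equation}

If $|x_1-\xi_i|\leq\rho$, $0<x_2\leq\rho$, and $y\in Q_{\xi_i}$, then $|x-y^*|\leq4\rho$ and $|x-y^*|^2-|x-y|^2=4x_2y_2$. By the mean value theorem,
\begin{equation}\label{kx}
K_x(y)\geq c_2\,x_2\,\rho^{-3-\alpha}
\end{equation}
with a constant $c_2=c_2(\alpha)\in(0,1]$. Let $(\theta_i)$ be a smooth partition of unity on $I$ subordinate to $(I_i)$. Let $\zeta_i:\R\to[0,1]$ be smooth and $2\pi$-periodic with $|\zeta_i^{(k)}|\leq C\rho^{-k}$ for $k\leq2$.
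We require that $\zeta_i=1$ within distance $\rho/2$ of $\xi_i+2\pi\Z$, and that $\zeta_i=0$ beyond distance $\rho$. For small $\delta$, the potential
\[
q(t,x_1):=c_2\rho^{-1-\alpha}\sum_i\theta_i(t)\zeta_i(x_1)
\]
satisfies the assumptions of Lemma~\ref{L:lin}. With the corresponding solution $v$ we define
\[
\psi:=\tfrac12\,\delta\,e^{-(t-t_0)}v,\qquad\text{so that}\qquad\p_t\psi=\cL\psi+q\psi-\psi .
\]
By Lemma~\ref{L:lin}, $\min\psi(t)\geq\delta^2\exp(c\rho^{-\alpha}(t-t_0))$ on $I$ for small $\delta$. If $C_2=C_2(\alpha)$ is large, there is thus a first time $t_1\in I$ with $\min\psi(t_1)=\sqrt\delta=\rho^{32}$. On $[t_0,t_1]$ we have
\[
\|\psi\|_2\leq\rho^{-16}\min\psi\leq\rho^{16},\qquad\text{hence}\qquad\|\psi'\|_0^2\|\psi\|_2\leq\rho^{16}\min\psi .
\]

Assume that $\{U(t)\geq\gamma\}$ meets $\{|x_2|\leq\psi\}$ for some $t\leq t_1$, and let $x$, $Z$, and $A$ be as in Lemma~\ref{L:strip}.
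Since $\psi\leq\rho$, the rectangles $Q_{\xi_i}$ lie in $Z$. By \eqref{both}, \eqref{kx}, and periodicity, the last term in \eqref{strip} is at least $q\psi$ at the contact point, for either choice of $A$.
Then \eqref{strip} yields $\psi\leq C\rho^{16}\min\psi$, which is false for small $\delta$.
We conclude that $d_\gamma(t_1)\geq\sqrt\delta$, and the claim follows from the monotonicity of $d_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT4}]
Choose $\e_*\in(0,\delta_0]$ so small that the numbers $\delta_k:=\e_*^{2^k}$, $k\geq1$, satisfy
\[
\sum_{k=1}^\infty T(\delta_k)\leq\frac\tau2 .
\]
Given $\gamma>0$, there is $k\geq1$ with $d_\gamma(\tau/2)\geq\gamma\geq\delta_k$. We apply Proposition~\ref{P:growth} successively with $\delta=\delta_k,\delta_{k-1},\dots,\delta_1$ and obtain $d_\gamma(t)\geq\e_*$ for all $t\geq\tau$.
Since $\e_*$ does not depend on $\gamma$, we have $U(t)\leq0$ on $\{|x_2|\leq\e_*\}$ for $t\geq\tau$. As $U$ is odd in $x_2$, it vanishes there.

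Theorem~\ref{MT3} applies with $h=6$. It shows that $\{U(t)>0\}$ converges exponentially fast to a half-plane $\{x_2<-\ell\}$, and $\ell\geq\e_*$ because $\{U(t)>0\}$ avoids the strip.
The set $\{U(t)\geq0\}$ is the complement of the mirror image of $\{U(t)>0\}$, so it converges to $\{x_2\leq\ell\}$.
\end{proof}

\end{document}
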